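\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary proof of the rigidity of lagrangian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ramos and Sepe showed that, within several families of lagrangian products, a symplectic embedding exists only when there is an inclusion. Their argument rests on the theory of integrable systems and on capacities defined by equivariant Floer theory. We give a short, self-contained proof of the full theorem that uses neither. An explicit area-preserving map reduces the theorem to a statement about balls and cubes, which we deduce from a Borsuk--Ulam theorem in a finite-dimensional space of trigonometric polynomials.
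\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem \cite{gromov} says that no symplectic embedding of a ball into a cylinder improves on the inclusion. It is a basic problem to decide which other pairs of domains behave in this way (cf.\ \cite{schlenk_survey} for a survey). In dimensions above four, complete answers are scarce and usually depend on substantial machinery.

In \cite{rs}, Ramos and Sepe gave such an answer, in every dimension, for several families of lagrangian products whose first factor is a cube. Their proof has two parts. The first identifies these products with toric domains by smoothing the billiard in an interval. It uses action-angle variables, the normal form at an elliptic singular point, the classification of non-compact toric manifolds and an exhaustion argument. The second part quotes the Gromov width and the cube capacity of convex and concave toric domains. These were computed by Gutt and Hutchings \cite{gh} by means of positive $S^1$-equivariant symplectic homology and its transfer maps.

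This paper replaces both parts by elementary arguments. The first becomes a formula (see Proposition \ref{prop:maps}), and the second a gradient flow and a degree argument in finite dimensions (see Theorem \ref{thm:tor}). No result on symplectic rigidity is assumed, not even non-squeezing. Besides the basic properties of Hamiltonian flows, the tools are Fourier series, Sard's theorem, the Brouwer degree and cellular approximation.

\subsection{Lagrangian products}

For $A,B\subset\R^n$, the {\em lagrangian product} $A\times_L B$ is the set of pairs $(x,y)$ with $x\in A$ and $y\in B$, equipped with the form $\sum_j dx_j\wedge dy_j$. The notation $X\hookrightarrow X'$ means that there is a symplectic embedding of $X$ into $X'$. For $p\in[1,\infty]$, let $B^n_p=\{y\in\R^n\mid \|y\|_p<1\}$. We use the terminology of \cite{rs}.

\begin{definition}
A {\em balanced region} is a bounded open set $A\subset\R^n$ such that $y'\in A$ whenever $y\in A$ and $|y'_j|\le|y_j|$ for all $j$. It is called {\em symmetric} if permutations of the coordinates preserve it, {\em convex} if it is a convex set, and {\em concave} if $\R^n_{\ge0}\smallsetminus A$ is a convex set.
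\end{definition}

The result to be proved is the following.

\begin{thm}[{Ramos and Sepe, \cite[Theorem 4]{rs}}]\label{thm:main}
Suppose that the pair $A,A'\subset\R^n$ is of one of these types:
\begin{enumerate}[label=(\roman*)]
\item $A$ is $B^n_1$ or $B^n_\infty$, and $A'$ is a balanced region that is convex or concave;
\item $A$ is a convex symmetric region, and $A'$ is $B^n_1$ or $B^n_\infty$;
\item both are symmetric regions, with $A$ convex and $A'$ concave;
\item $A=B^n_p$ and $A'=rB^n_q$, where $1\le p,q\le\infty$ and $r>0$.
\end{enumerate}
Then $B^n_\infty\times_L A\hookrightarrow B^n_\infty\times_L A'$ if and only if $A\subset A'$.
\end{thm}

\subsection{Toric domains}

Give $\C^n$ its standard symplectic form and let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. A {\em toric domain} is the preimage under $\mu$ of a region in $\R^n_{\ge0}$. By \cite[Theorem 7]{rs}, if $A$ is balanced then $B^n_\infty\times_L A$ is symplectomorphic to $\mu^{-1}(4A)$. We neither use nor reprove that statement. It is enough to have coordinates in which $\pi|z_j|^2$ is close to $4|y_j|$.

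\begin{prop}\label{prop:maps}
For every $\epsilon>0$ there is a symplectomorphism $\Psi_\epsilon:B^n_\infty\times_L\R^n\to\C^n$ such that $z=\Psi_\epsilon(x,y)$ satisfies
\begin{equation}\label{eq:maps}
\pi|z_j|^2-\pi\epsilon^2\tan^2\left(\frac{\pi x_j}{2}\right)\;\le\;4|y_j|\;\le\;\pi\left(|z_j|+\epsilon\right)^2,\qquad j=1,\dots,n.
\end{equation}
\end{prop}

Only three kinds of toric domains are needed. For $r>0$ and $a\in\R^n_{>0}$, set
\[
K_p(r)=\{z\in\C^n\mid\|\mu(z)\|_p\le r\},\qquad
L(a)=\{z\in\C^n\mid\mu_j(z)<a_j\text{ for some }j\}.
\]
Thus $K_1(r)$ is a ball, $K_\infty(r)$ is a polydisk with equal factors (a {\em cube}), and $L(a)$ is a union of $n$ cylinders.

\begin{thm}\label{thm:tor}
Let $p\in\{1,\infty\}$. If a neighborhood of $K_p(r)$ embeds symplectically into $L(a)$, then $r\le\|a\|_p$.
\end{thm}

\begin{rmk}
The statement of Theorem \ref{thm:tor} is known, and our contribution is its proof. We derive it from inequality \eqref{eq:k} below, which also follows from \cite[Theorems 1.6 and 1.14]{gh}. The use of $L(a)$ and the passage to the limit $k\to\infty$ in that inequality come from \cite[Proposition 1.20]{gh}. For $p=1$, one can instead combine non-squeezing with the embeddings of $L(a)$ into cylinders found in \cite{cgh}. For $p=\infty$, the other approaches in arbitrary dimension that we know of use linearized contact homology (cf.\ \cite{gpr}), chain level string topology \cite{fl}, or microlocal sheaves \cite{lz}. The variational computations of Ekeland and Hofer \cite{eh2} treat ellipsoids and polydisks, but not $L(a)$.
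\end{rmk}

\subsection{Inscribed diamonds and cubes}

We now deduce Theorem \ref{thm:main} from Proposition \ref{prop:maps} and Theorem \ref{thm:tor}. For a balanced region $A$, let
\[
\rho_p(A)=\min\{\|b\|_p\mid b\in\R^n\smallsetminus A\}.
\]
This is the radius of the largest multiple of $B^n_p$ that lies in $A$.

\begin{cor}\label{cor:radii}
Let $A$ and $A'$ be balanced regions with $B^n_\infty\times_L A\hookrightarrow B^n_\infty\times_L A'$. Then $\rho_p(A)\le\rho_p(A')$ for $p=1$ and for $p=\infty$.
\end{cor}

\begin{proof}
Fix $0<r<\rho_p(A)$, a point $b\notin A'$ and $\delta>0$, and put $a_j=4|b_j|+\delta$. By the second inequality in \eqref{eq:maps}, $\Psi_\epsilon^{-1}(K_p(4r))\subset B^n_\infty\times_L A$ for small $\epsilon$. The given embedding takes this set to a compact set $K'\subset B^n_\infty\times_L A'$. Since $A'$ is balanced and omits $b$, each point of $K'$ has $|y_j|<|b_j|$ for some $j$. The functions $\tan^2(\pi x_j/2)$ are bounded on $K'$, so the first inequality in \eqref{eq:maps} gives $\Psi_{\epsilon'}(K')\subset L(a)$ for small $\epsilon'$. By Theorem \ref{thm:tor}, $4r\le\|a\|_p$. Letting $\delta\to0$ and $r\to\rho_p(A)$, we obtain $\rho_p(A)\le\|b\|_p$.
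\end{proof}

What is left is convex geometry, essentially as in \cite{rs}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
An inclusion is a symplectic embedding. Conversely, suppose that an embedding exists, so that Corollary \ref{cor:radii} applies. Case (i) is immediate, and in fact holds for every balanced $A'$.

In cases (ii) and (iii), it suffices to show that each $y\in A\cap\R^n_{\ge0}$ lies in $A'$. Suppose first that $A'=B^n_\infty$. If $e_1,\dots,e_n$ is the standard basis, then $A$ contains the points $\pm\|y\|_\infty e_j$ and their convex hull. Hence $\|y\|_\infty<\rho_1(A)\le\rho_1(A')=1$. Otherwise $A'$ is concave and symmetric, which includes $A'=B^n_1$. The average $\bar y$ of the permutations of $y$ lies in $A$ and has equal coordinates. Hence $\|\bar y\|_\infty<\rho_\infty(A)\le\rho_\infty(A')$, and so $\bar y\in A'$. If $y$ belonged to the convex, permutation invariant set $\R^n_{\ge0}\smallsetminus A'$, then so would $\bar y$. Therefore $y\in A'$.

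In case (iv), the values $\rho_1(B^n_p)=1$ and $\rho_\infty(B^n_p)=n^{-1/p}$ give $r\ge\max\{1,n^{1/q-1/p}\}$. The inclusion follows from the standard inequality $\|y\|_q\le\max\{1,n^{1/q-1/p}\}\,\|y\|_p$.
\end{proof}

\subsection{Outline of the paper}

Proposition \ref{prop:maps} is proved in Section \ref{sec:maps} and Theorem \ref{thm:tor} in Section \ref{sec:loops}. The two sections are independent of each other.

\section{From the strip to the plane}\label{sec:maps}

Products of planar area-preserving maps are a standard means of comparing lagrangian products with toric domains (cf.\ \cite{traynor,schlenk_book,lms}). The planar map below is a composition of two cotangent lifts.

\begin{proof}[Proof of Proposition \ref{prop:maps}]
By taking products, we may assume that $n=1$. For $(x,y)\in\left]-1,1\right[\times\R$, define $z=u+iv$ by
\[
\xi=\tan\frac{\pi x}{2},\qquad
\eta=\frac{2y}{\pi(1+\xi^2)},\qquad
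u=\xi\,(4\eta^2+\epsilon^4)^{1/4},\qquad
v=\int_0^\eta\frac{ds}{(4s^2+\epsilon^4)^{1/4}}.
\]
Both $(x,y)\mapsto(\xi,\eta)$ and $(\xi,\eta)\mapsto(u,v)$ are diffeomorphisms onto $\R^2$, and $du\wedge dv=d\xi\wedge d\eta=dx\wedge dy$. From $2|s|\le\sqrt{4s^2+\epsilon^4}\le2|s|+\epsilon^2$ we get
\[
2|\eta|\xi^2\le u^2\le(2|\eta|+\epsilon^2)\xi^2,\qquad
\sqrt{2|\eta|}-\epsilon\le|v|\le\sqrt{2|\eta|}.
\]
Since $4|y|/\pi=2|\eta|\xi^2+2|\eta|$, it follows that
\[
|z|^2-\epsilon^2\xi^2\;\le\;4|y|/\pi\;\le\;u^2+(|v|+\epsilon)^2\;\le\;(|z|+\epsilon)^2.\qedhere
\]
\end{proof}

\section{From symplectic embeddings to polynomials}\label{sec:loops}

This section proves Theorem \ref{thm:tor}. The framework is that of Ekeland and Hofer \cite{eh1,eh2}: the action functional, its circle symmetry, and the invariance of its critical values under Hamiltonian isotopies. As in \cite{rab}, we work with truncated Fourier series. There are three steps.
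\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We replace the action functional of a toric Hamiltonian by one that sees only the area of a loop and the mean of $\mu$ along it. An embedding then yields a map between sublevel sets of two such functionals (Lemma \ref{lem:flow}).
\item For $L(a)$, we construct a sphere of loops of small area (Lemma \ref{lem:sphere}).
\item For $K_p(r)$, we show that the resulting family of loops, after it has been moved by the map in (i), contains a loop of large area (Lemma \ref{lem:hit}).
\end{enumerate}

\subsection{The averaged action functional}

Let $S^1=\R/\Z$, and write a loop in $\C^n$ as $z=\sum_{l\in\Z}\hat z(l)\zeta^l$, where $\zeta=e^{2\pi it}$. For loops with derivative in $L^2$, the symplectic area and the mean of $\mu$ are
\[
\area(z)=\pi\sum_l l\,|\hat z(l)|^2,\qquad
\bar\mu(z)=\int_0^1\mu(z(t))\,dt=\sum_l\mu(\hat z(l)).
\]
Let $E_N$ be the space of loops with frequencies $|l|\le N$. It splits as $E^-\oplus E^0\oplus E^+$ according to the sign of $l$, and we write $z=z^-+z^0+z^+$. The circle acts by shifting $t$, and its fixed space is $E^0$. Gradients are taken with respect to the real $L^2$ inner product.

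Fix a positive number $\lambda\notin\Z$. A smooth function $H:\C^n\to\left[0,\infty\right[$ is called {\em admissible} if $H(z)-\lambda\pi|z|^2$ is constant outside a compact set. For such $H$, and for smooth $h:\R^n_{\ge0}\to\R$ with $h\circ\mu$ admissible, set
\[
\cA_H(z)=\area(z)-\int_0^1H(z(t))\,dt,\qquad
\cB_h(z)=\area(z)-h(\bar\mu(z)).
\]
One can pass from $\cA_{h\circ\mu}$ to $\cB_h$ without changing critical points or critical values. This observation is due to Frauenfelder \cite{fra}, who made it for the Rabinowitz action functional.

\begin{lemma}\label{lem:flow}
Let $H_0=h_0\circ\mu$ and $H_1=h_1\circ\mu$ be admissible. Let $\phi_s$, $s\in[0,1]$, be a compactly supported Hamiltonian isotopy of $\C^n$ with $\phi_0=\mathrm{id}$ and $H_1\circ\phi_1\le H_0$. Then for almost every $c>0$ the following holds. For all large $N$, there is an equivariant diffeomorphism $\Theta$ of $E_N$ that is the identity on $E^0$ and maps $\{\cB_{h_1}\le c\}$ into $\{\cB_{h_0}\le c\}$.
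\end{lemma}

\begin{proof}
Let $F_s$, $s\in[0,1]$, be any one of the three paths
\[
(1-s)\cB_{h_1}+s\cA_{H_1},\qquad \cA_{H_1\circ\phi_s},\qquad (1-s)\cA_{H_0}+s\cB_{h_0}.
\]
Since $\cA_{H_0}\le\cA_{H_1\circ\phi_1}$, it suffices to find, for each path, a diffeomorphism of the required kind that maps $\{F_0\le c\}$ into $\{F_1\le c\}$. Write
\[
F_s(z)=\tfrac12\langle Dz,z\rangle-R_s(z),\qquad D=-i\,\frac{d}{dt}-2\pi\lambda.
\]
The operator $D$ multiplies $\hat z(l)$ by $2\pi(l-\lambda)$, so it has a compact inverse on $L^2$. The remainder $R_s$ is a convex combination of terms $\int G_s(z(t))\,dt$ and $g(\bar\mu(z))$, where the smooth functions $G_s$ and $g$ are constant outside fixed compact sets. Hence $R_s$, $\partial_sR_s$ and $\nabla R_s$ are bounded and continuous on $[0,1]\times L^2$.

{\em Critical values.} On the first and third paths, the equation $Dz=\nabla R_s(z)$ for a critical point reads $\dot z_j=2\pi i\,\ell_j(t)z_j$. Here $\ell_j(t)$ is a convex combination of $\partial_jh(\mu(z(t)))$ and $\partial_jh(\bar\mu(z))$, with $h=h_1$ or $h=h_0$. As $\ell_j$ is real, $|z_j|$ is constant. So $\mu(z(t))=\bar\mu(z)$, and $\ell_j$ is constant too. Thus $z_j=w_j\zeta^{\nu_j}$ for some $w\in\C^n$ and $\nu\in\Z^n$, with $\nu_j=\partial_jh(\mu(w))$ whenever $w_j\ne0$. This says that $w$ is a critical point of the function
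\[
\langle\nu,\mu\rangle-h\circ\mu:\C^n\to\R,
\]
whose value at $w$ is $F_s(z)$. On the second path, the critical points are the $1$-periodic orbits of $H_1\circ\phi_s$. Since $\phi_s$ preserves areas of loops, it takes them to critical points of $\cA_{H_1}$ with the same value. By Sard's theorem for the countably many functions above, almost every $c>0$ is a critical value of none of the $F_s$. Fix such a $c$.

{\em Truncation.} Let $P_N$ be the orthogonal projection onto $E_N$. The gradient of $F_s|_{E_N}$ is $\nabla^NF_s=D-P_N\nabla R_s$. We claim that there is $\delta>0$ such that $\|\nabla^NF_s\|\ge\delta$ on $\{F_s=c\}\cap E_N$, for all $s$ and all large $N$. Otherwise there are $N_m\to\infty$, $s_m\to s$ and loops $z^{(m)}\in E_{N_m}$ with
\[
F_{s_m}(z^{(m)})=c,\qquad Dz^{(m)}-P_{N_m}\nabla R_{s_m}(z^{(m)})\to0.
\]
Then $Dz^{(m)}$ is bounded, so a subsequence of $z^{(m)}$ converges in $L^2$ to some $z$. Along it, $Dz^{(m)}\to\nabla R_s(z)$. Hence $Dz=\nabla R_s(z)$ and $F_s(z)=c$, contrary to the choice of $c$.

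{\em The flow.} Choose a bounded smooth function $\chi$ on $\R$ that vanishes on $\left]-\infty,0\right]$ and satisfies $\chi(c)\delta^2>\sup|\partial_sR_s|$. The time-dependent vector field $-\chi(F_s)\nabla^NF_s$ on $E_N$ is smooth and equivariant. It grows at most linearly, so its flow exists for $s\in[0,1]$. It vanishes on $E^0$, because $F_s\le0$ there. Along a trajectory, whenever $F_s=c$ we have
\[
\frac{d}{ds}F_s=-\partial_sR_s-\chi(c)\|\nabla^NF_s\|^2<0.
\]
Therefore the time-one map takes $\{F_0\le c\}$ into $\{F_1\le c\}$.
\end{proof}

\subsection{Loops of small area}

From now on $1\le k\le N$, and $S^1$ acts on $\C^k$ and on its unit sphere $S^{2k-1}$ by scalar multiplication. The components of a loop in $E^+$ are regarded as polynomials in $\zeta$ without constant term.

\begin{lemma}\label{lem:sphere}
For every $a\in\R^n_{>0}$ there is a continuous equivariant map $\gamma:S^{2k-1}\to E^+$ with $\bar\mu\circ\gamma=a$ and $\area\circ\gamma\le\|a\|_1+(k-1)\|a\|_\infty$.
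\end{lemma}

\begin{proof}
The set $\Sigma=\{z\in E^+\mid\bar\mu(z)=a\}$ is a product of $n$ spheres of dimension $2N-1$. On it, $\area(z)\le\sum_ja_j\deg z_j$. So it suffices to map $S^{2k-1}$ equivariantly to the invariant subset
\[
Y=\Big\{z\in\Sigma\;\Big|\;\sum_j(\deg z_j-1)\le k-1\Big\}.
\]
Give each factor of $\Sigma$ the usual cell structure by hemispheres, whose $(2d-1)$-skeleton consists of the polynomials of degree at most $d$. On a cell of dimension $e$ we then have $\deg z_j-1\le e/2$. Hence $Y$ is a subcomplex of $\Sigma$ containing the $(2k-1)$-skeleton, and $\pi_e(Y)=\pi_e(\Sigma)=0$ for $e\le2k-2$.

Define $\gamma$ on $S^1$ as the orbit map of any point of $Y$. Suppose that $\gamma$ is defined on $S^{2d-1}$ with $d<k$. Since $\pi_{2d-1}(Y)=0$, it extends over the disk $\{w\in S^{2d+1}\mid w_{d+1}\in\R_{\ge0}\}$. Every orbit in $S^{2d+1}\smallsetminus S^{2d-1}$ is free and meets this disk exactly once, so $\gamma$ extends equivariantly to $S^{2d+1}$.
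\end{proof}

\subsection{Loops of large area}

We need a form of the Borsuk--Ulam theorem for circle actions with fixed points (cf.\ Fadell, Husseini and Rabinowitz \cite{fhr}). Its proof is included for completeness.

\begin{lemma}\label{lem:bu}
Let $V$ and $W$ be finite-dimensional real representations of $S^1$ with the same fixed space $V^0$ and with $\dim V=\dim W+2$. Let $U\subset V$ be a bounded invariant open neighborhood of $0$. Then every continuous equivariant map $f:V\to W$ that is the identity on $V^0$ has a zero on $\partial U$.
\end{lemma}

\begin{proof}
Both $V$ and $W\oplus\C$ have the form $V^0\oplus\C^d$, each with its own nonzero weights $l_1,\dots,l_d$. Each receives a proper equivariant map $(e,w)\mapsto(e,w_1^{l_1},\dots,w_d^{l_d})$ from the representation with all weights equal to $1$, where $w_j^l$ stands for $\overline{w_j}^{\,|l|}$ if $l<0$. Pulling back $f$ and $U$ by the first of these maps, we may assume that $V$ has all weights equal to $1$. Call the second map $f':V\to W\oplus\C$.

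Suppose that $f$ has no zero on $\partial U$. The zeros of $f$ in $U$ then form a compact invariant set, and by shrinking $U$ around it we may take $\partial U$ to be smooth. As maps from $\partial U$ to $(W\oplus\C)\smallsetminus\{0\}$, the map $f$ has degree $0$, since it takes values in $W$, while $f'$ has degree $l_1\cdots l_d\ne0$. The linear homotopy between them has no zeros at its ends or over $\partial U\cap V^0$. On $(\partial U\smallsetminus V^0)\times[0,1]$ the action is free. There the homotopy is a section of a vector bundle of rank $\dim V$ over the quotient manifold, which has dimension $\dim V-1$. A small generic perturbation near its compact zero set therefore removes all its zeros. So the two degrees agree, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:hit}
Suppose that $p=\infty$ or that $p=k=1$. Let $\Gamma:E^-\oplus E^0\oplus\C^k\to E_N$ be a proper continuous equivariant map that is the identity on $E^0$. Then for every $r>0$ the image of $\Gamma$ contains a loop $z$ with $\|\bar\mu(z)\|_p=r$ and $\area(z)\ge kr$.
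\end{lemma}

\begin{proof}
To $z\in E_N$ associate the polynomial
\[
Q(\zeta)=\prod_{j=1}^n\big(r-\bar\mu_j(z)+z_j^+(\zeta)\big)=\sum_{l\ge0}Q_l\,\zeta^l.
\]
The circle acts on the coefficient $Q_l$ with weight $l$, and $Q$ is constant if $z\in E^0$. So Lemma \ref{lem:bu} applies to the composition of $\Gamma$ with
\[
z\mapsto(z^-,z^0,Q_1,\dots,Q_{k-1})
\]
and to the set $U=\{\|\bar\mu\circ\Gamma\|_p<r\}$, which is bounded because $\Gamma$ is proper. We obtain a loop $z\in E^+$ in the image of $\Gamma$ with $\|\bar\mu(z)\|_p=r$ and $Q_1=\dots=Q_{k-1}=0$.

If $p=k=1$, then $\area(z)\ge\|\bar\mu(z)\|_1=r$, since all frequencies of $z$ are at least $1$. If $p=\infty$, the set $J=\{j\mid\bar\mu_j(z)=r\}$ is not empty. For $j\in J$, the $j$-th factor of $Q$ is the nonzero polynomial $z_j$, which vanishes at $\zeta=0$ to some order $d_j\ge1$. The other factors do not vanish at $0$. Thus $Q_0=0$ as well, so $Q$ vanishes to order $\sum_{j\in J}d_j\ge k$. Consequently
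\[
\area(z)\ge\sum_{j\in J}d_j\,\bar\mu_j(z)\ge kr.\qedhere
\]
\end{proof}

\subsection{Obstructing the embedding}

We use the extension after restriction principle (cf.\ \cite{eh1,schlenk_survey}): if $K\subset\C^n$ is compact and convex, then a symplectic embedding $\psi$ of a neighborhood of $K$ into $\C^n$ agrees on $K$ with the time-one map of a compactly supported Hamiltonian isotopy. Indeed, up to translations, $0\in K$ and $\psi(0)=0$. The embeddings $\psi(sz)/s$ of a convex neighborhood of $K$ join $\psi$ to a linear symplectic map, which in turn can be joined to the identity. One then cuts off a Hamiltonian generating this path.

\begin{proof}[Proof of Theorem \ref{thm:tor}]
Let $k=1$ if $p=1$, and let $k\ge1$ be arbitrary if $p=\infty$. We show that
\begin{equation}\label{eq:k}
kr\;\le\;b:=\|a\|_1+(k-1)\|a\|_\infty.
\end{equation}
For $p=1$ this is the assertion. For $p=\infty$ the assertion follows on dividing by $k$ and letting $k\to\infty$.

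Take a compactly supported Hamiltonian isotopy with $\phi_1(K_p(r))\subset L(a)$, and choose $r'>r$ with $\phi_1(K_p(r'))\subset L(a)$. The compact set $\mu(\phi_1(K_p(r')))$ is disjoint from $a+\R^n_{\ge0}$. Hence there are compactly supported smooth functions $\beta_0,\beta_1:\R^n_{\ge0}\to[0,1]$ such that
\begin{itemize}[leftmargin=*]
\item $\beta_0(m)=1$ for $\|m\|_p\le r$, and $\beta_0(m)=0$ for $\|m\|_p\ge r'$;
\item $\beta_1=1$ on $\mu(\phi_1(K_p(r')))$, and $\beta_1=0$ on $a+\R^n_{\ge0}$.
\end{itemize}
Put $\lambda=k+\frac12$ and $C=\max_z\lambda\pi(|\phi_1(z)|^2-|z|^2)\ge0$, and define
\[
h_0(m)=(1-\beta_0(m))(\lambda\|m\|_1+C),\qquad h_1(m)=(1-\beta_1(m))\,\lambda\|m\|_1.
\]
The functions $H_0=h_0\circ\mu$ and $H_1=h_1\circ\mu$ are admissible. Moreover $H_1\circ\phi_1\le H_0$, because the left side vanishes on $K_p(r')$, while elsewhere it is at most $\lambda\pi|z|^2+C=H_0$. Choose $c>b$, $N\ge k$ and $\Theta$ as in Lemma \ref{lem:flow}.

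With $\gamma$ as in Lemma \ref{lem:sphere}, define $\Gamma_1:E^-\oplus E^0\oplus\C^k\to E_N$ by
\[
\Gamma_1(e,\tau w)=e+\tau\gamma(w),\qquad e\in E^-\oplus E^0,\quad\tau\ge0,\quad w\in S^{2k-1}.
\]
This map is continuous, proper and equivariant, and it is the identity on $E^0$. The loop $e+\tau\gamma(w)$ has area at most $\tau^2b$, and its value of $\bar\mu$ is $\bar\mu(e)+\tau^2a$. If $\tau\le1$, then $\cB_{h_1}\le b$ at this loop, since $h_1\ge0$. If $\tau\ge1$, then $\bar\mu$ lies in $a+\R^n_{\ge0}$, so $\cB_{h_1}\le\tau^2(b-\lambda\|a\|_1)\le0$. In either case $\cB_{h_1}\circ\Gamma_1\le c$, and therefore $\cB_{h_0}\le c$ on the image of $\Gamma=\Theta\circ\Gamma_1$.

By Lemma \ref{lem:hit}, this image contains a loop $z$ with $\|\bar\mu(z)\|_p=r$ and $\area(z)\ge kr$. As $h_0(\bar\mu(z))=0$, we conclude that
\[
kr\le\area(z)=\cB_{h_0}(z)\le c.
\]
Since $c$ can be taken arbitrarily close to $b$, this proves \eqref{eq:k}.
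\end{proof}

\end{document}
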